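\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cont{\mathfrak c}
\def\FU{Fr\'echet-Urysohn}
\DeclareMathOperator{\supp}{supp}

\title[Dense subspaces and dense subgroups of compact groups]{Convergence properties of dense subspaces and dense subgroups of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact group $K$, we prove that:
\begin{itemize}
\item[(i)] every coset space of $K$ has a dense subspace homeomorphic to a product of real lines and finite discrete spaces;
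\item[(ii)] $K$ has a dense \FU\ subspace;
\item[(iii)] $K$ need not have a dense subgroup of countable tightness.
\end{itemize}

Item (ii) extends to locally compact groups. It answers three questions listed as open by Leiderman, Reznichenko and Sipacheva. The example for (iii) is nilpotent of class 2 and has weight $\cont^+$, the least possible. An abelian example exists if there is a weakly compact cardinal.

We also construct a precompact Boolean $\varkappa$-\FU\ group with no dense subspace of countable tightness. This answers a fourth question of the same authors in the negative.
\end{abstract}

\maketitle

{\it Every space and every topological group in this paper is Tychonoff.}

\section{Preliminaries}

We write $w(X)$ for the weight of a space $X$. Its \emph{tightness} $t(X)$ is the least infinite cardinal $\tau$ such that, whenever $x\in\overline A$, there is $C\subseteq A$ with $|C|\le\tau$ and $x\in\overline C$. For an infinite cardinal $\kappa$, let $\log\kappa$ be the least infinite $\tau$ with $\kappa\le2^\tau$. As usual, $\cont=2^\omega$ and $\T=\R/\Z$.

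The identity component of a topological group $K$ is denoted by $c(K)$, and its center by $Z(K)$. A \emph{coset space} of $K$ is a space $K/H$, where $H$ is a closed subgroup. A compact connected Lie group is \emph{simple} if its Lie algebra is simple. A \emph{section} of a map $\pi:E\to X$ over $B\subseteq X$ is a continuous map $s:B\to E$ with $\pi\circ s=\mathrm{id}_B$.

\begin{definition}
A space is \emph{\FU} if every point in the closure of a set $A$ is the limit of a sequence from $A$. It is \emph{$\varkappa$-\FU} if this holds for all open sets $A$.
\end{definition}

Given a point $a$ of a product of spaces, the \emph{$\Sigma$-product} around $a$ consists of the points that differ from $a$ in at most countably many coordinates. It is dense in the product.

\begin{fact}[Noble \cite{No}]\label{noble}
Every $\Sigma$-product of first countable spaces is \FU.
\end{fact}

\begin{fact}[see \cite{Co}]\label{density}
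Every infinite compact group $K$ has a dense subgroup of size at most $\log w(K)$.
\end{fact}

\section{Background on the tightness of dense subgroups}\label{background}

A compact group of countable tightness is metrizable. Its dense subgroups, however, can have much better convergence properties than the group itself. By Fact \ref{noble}, every product of compact metrizable groups has a dense \FU\ subgroup.

Dikranjan and Shakhmatov showed that such subgroups cannot be too large in the following sense. A subgroup is \emph{essential} if it meets every non-trivial closed normal subgroup non-trivially.

\begin{theorem}[{\cite[Theorem 4.1]{DS}}]\label{DS}
If $G$ is an essential subgroup of an infinite compact abelian group $K$, then $t(G)=w(K)$.
\end{theorem}

They prove this also for locally essential subgroups. Their argument has two steps.
\begin{itemize}
\item[(I)] Structure theory locates in $K$ a product of metrizable groups that has full weight \cite[Theorem 10.6]{DS}.
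\item[(II)] In such a product, $G$ is forced to contain a direct sum and a vector of full support in its closure. No small subset of the direct sum has this vector in its closure \cite[Lemma 11.2]{DS}.
\end{itemize}

Theorem \ref{thm:product} resembles (I), but its product is dense and need not be a subgroup. We adapt step (II) from \cite{DS} and apply it without essentiality: we build a compact group whose multiplication forces the same configuration on every dense subgroup.

\section{Motivation}

For a topological group $G$, one has the implications
\[
\mbox{dense \FU\ subgroup}\buildrel{(\alpha)}\over\Longrightarrow
\mbox{dense \FU\ subspace}\buildrel{(\beta)}\over\Longrightarrow
\varkappa\mbox{-\FU}.
\]
To see $(\beta)$, let $x$ be in the closure of an open set $U$, and translate the dense subspace so that it contains $x$. Its trace on $U$ is dense in $U$, so it contains a sequence converging to $x$.

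Compact groups are $\varkappa$-\FU. Leiderman, Reznichenko and Sipacheva list the following as open in October 2026; see also \cite[Chapter 4]{AT} for related problems.

\begin{question}[{\cite[Questions 2--4]{LRS}}]\label{Q:compact}
Does every compact group have a dense subspace that is (a) \FU, (b) sequential, (c) of countable tightness?
\end{question}

\begin{question}[{\cite[Question 1]{LRS}}]\label{Q:kappa}
Does every $\varkappa$-\FU\ group have a dense \FU\ subspace?
\end{question}

Two partial answers to Question \ref{Q:compact} follow from classical results. Fact \ref{density} settles (c) for groups of weight at most $\cont$. Fact \ref{noble} settles (a) for \emph{Valdivia} compact groups, that is, those embeddable in a Tychonoff cube so as to meet a $\Sigma$-product densely. All totally disconnected compact groups are of this kind.

The second approach does not reach all compact groups. Kubi\'s and Uspenskij \cite{KU} found a compact connected abelian group of weight $\omega_1$ that is not Valdivia. Chigogidze \cite{Ch} then proved that a Valdivia compact group must be homeomorphic to a product of metrizable compacta.

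We answer all parts of Question \ref{Q:compact} positively and Question \ref{Q:kappa} negatively. We also show that $(\alpha)$ cannot be reversed for compact groups. Except for Theorem \ref{thm:abelian}, everything is proved in ZFC.

\section{Dense \FU\ subspaces of locally compact groups}

A compact group need not be homeomorphic to a product of metrizable spaces, but it always has a dense part that is.

\begin{theorem}\label{thm:product}
Every coset space of a compact group has a dense subspace homeomorphic to a product of real lines and finite discrete spaces.
\end{theorem}

Section \ref{proof:product} contains the proof.

\begin{corollary}\label{cor:FU}
Each of the following spaces has a dense \FU\ subspace:
\begin{itemize}
\item[(i)] every compact group, and every coset space of a compact group;
\item[(ii)] every locally compact group.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take a $\Sigma$-product in the dense subspace given by Theorem \ref{thm:product} and apply Fact \ref{noble}.

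By a theorem of Cleary and Morris \cite{CM}, a locally compact group is homeomorphic to $\R^n\times K\times E$, where $K$ is a compact group and $E$ is discrete. By Theorem \ref{thm:product}, it therefore has a dense subspace that is a product of metrizable spaces. Fact \ref{noble} applies again.
\end{proof}

\FU\ spaces are sequential, and sequential spaces have countable tightness. So Corollary \ref{cor:FU} answers all three parts of Question \ref{Q:compact}.

\section{Can the dense subspace be a subgroup?}

The subspace produced in Corollary \ref{cor:FU} is homeomorphic to an abelian topological group. In general, however, it cannot be replaced by a subgroup of the given group.

\begin{theorem}\label{thm:nilpotent}
For every infinite cardinal $\kappa$ and every prime $p$, there is a pro-$p$ group $K$ of weight $\kappa$, nilpotent of class 2, such that $t(D)\ge\log\kappa$ for every dense subgroup $D$ of $K$.
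\end{theorem}

We prove this in Section \ref{proof:subgroups}. By Fact \ref{density}, the bound $\log\kappa$ cannot be increased for any compact group of weight $\kappa$. Taking $\kappa=\cont^+$ gives the next corollary.

\begin{corollary}
There is a compact group with no dense subgroup of countable tightness. The least weight of such a group is $\cont^+$.
\end{corollary}

If $\kappa$ is a strong limit cardinal, then $\log\kappa=\kappa$. For these weights, the conclusion of Theorem \ref{DS} can hold for all dense subgroups.

\begin{corollary}
For every strong limit cardinal $\kappa$, there is a compact nilpotent group of weight $\kappa$ all of whose dense subgroups have tightness $\kappa$.
\end{corollary}

The proof of Theorem \ref{thm:nilpotent} depends on commutators. We can obtain an abelian example only from a large cardinal. A cardinal $\kappa$ is \emph{weakly compact} if it is strongly inaccessible and every tree of height $\kappa$ with levels of size less than $\kappa$ has a cofinal branch.

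\begin{theorem}\label{thm:abelian}
If $\kappa$ is weakly compact and $p$ is a prime, then there is an abelian pro-$p$ group of weight $\kappa$ all of whose dense subgroups have tightness $\kappa$.
\end{theorem}

This is also proved in Section \ref{proof:subgroups}. We do not know whether some abelian example exists in ZFC; see Question \ref{Q:abelian}.

\section{How much compactness is needed?}

Corollary \ref{cor:FU} fails for precompact groups, even for those that share the $\varkappa$-\FU\ property with compact groups.

\begin{theorem}\label{thm:kappa}
The group $\Z(2)^\cont$ has a dense $\varkappa$-\FU\ subgroup of size $\cont$ that contains no dense subspace of countable tightness.
\end{theorem}

The construction occupies Section \ref{proof:kappa}. It answers Question \ref{Q:kappa} negatively, and the answer stays negative if the dense subspace is only required to be sequential or of countable tightness.

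\section{Necessary facts}

\begin{fact}[{\cite[Theorem 9.24]{HM}}]\label{structure}
For every compact connected group $C$ there are a compact connected abelian group $A$, simply connected simple compact Lie groups $S_j$ $(j\in J)$, and a continuous surjective homomorphism $\theta:A\times\prod_{j\in J}S_j\to C$ whose kernel is central and totally disconnected.
\end{fact}

\begin{fact}[Mostert \cite{Mo}]\label{mostert}
If $M$ is a closed subgroup of a compact group $K$ and $c(K)\subseteq M$, then $K\to K/M$ has a section over $K/M$.
\end{fact}

For $M=c(K)$, see also \cite[Chapter 10]{HM}. The general case follows from this one and the existence of sections for profinite groups \cite[\S I.1.2]{Se}.

\begin{fact}\label{cell}
A compact connected smooth $n$-manifold has a dense open subset $B$ homeomorphic to $\R^n$. Every locally trivial bundle over the manifold has a section over $B$.
\end{fact}

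Here $B$ is the complement of the cut locus of a point for a Riemannian metric \cite[\S VIII.7]{KN}. The section exists because bundles over $\R^n$ are trivial.

The next three lemmas are standard, and we include their short proofs.

\begin{lemma}\label{trivialize}
Let $H\subseteq M$ be closed subgroups of a compact group $K$, and let $\pi:K/H\to K/M$ be the natural map. Suppose that $K\to K/M$ has a section $s$ over a dense set $B\subseteq K/M$. Then $\pi^{-1}(B)$ is dense in $K/H$, and $(b,mH)\mapsto s(b)mH$ is a homeomorphism of $B\times M/H$ onto $\pi^{-1}(B)$.
\end{lemma}

\begin{proof}
Density follows because $\pi$ is open. The given map is continuous, and so is its inverse $x\mapsto(\pi(x),s(\pi(x))^{-1}x)$.
\end{proof}

\begin{lemma}\label{components}
Let $H$ be a closed subgroup of a compact group $K$. Then $K/H$ is homeomorphic to the product of $c(K)/(c(K)\cap H)$ and a family of finite discrete spaces.
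\end{lemma}

\begin{proof}
Put $M=c(K)H$. By Fact \ref{mostert} and Lemma \ref{trivialize}, $K/H$ is homeomorphic to $K/M\times M/H$. The second factor is homeomorphic to $c(K)/(c(K)\cap H)$.

To treat the first factor, list the open normal subgroups of $K$ as $U_\beta$ $(\beta<\gamma)$. Put $M_\alpha=M\cdot\bigcap_{\beta<\alpha}U_\beta$ for $\alpha\le\gamma$. Then $M_0=K$, $M_\gamma=M$, and each $F_\alpha=M_\alpha/M_{\alpha+1}$ is finite. Fact \ref{mostert} and Lemma \ref{trivialize} identify $K/M_{\alpha+1}\to K/M_\alpha$ with the projection $K/M_\alpha\times F_\alpha\to K/M_\alpha$. For a limit ordinal $\alpha$, compactness gives $M_\alpha=\bigcap_{\beta<\alpha}M_\beta$, so $K/M_\alpha$ is the inverse limit of the preceding spaces. By induction, $K/M$ is homeomorphic to $\prod_{\alpha<\gamma}F_\alpha$.
\end{proof}

\begin{lemma}\label{continuity}
If $t(Y)\le\tau$ and a map $\varphi$ defined on $Y$ is continuous on every subset of size at most $\tau$, then $\varphi$ is continuous.
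\end{lemma}

\begin{proof}
Given $y\in\overline A$, choose $C\subseteq A$ with $|C|\le\tau$ and $y\in\overline C$. Continuity on $C\cup\{y\}$ gives $\varphi(y)\in\overline{\varphi(C)}\subseteq\overline{\varphi(A)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:product}}\label{proof:product}

Let $\mathcal P$ be the class of spaces that have a dense subspace homeomorphic to a product of real lines and finite discrete spaces. This class is closed under products, and a space with a dense subspace in $\mathcal P$ is itself in $\mathcal P$.

Our first lemma combines Fact \ref{structure} with the usual resolution of a compact abelian group \cite[Chapter 8]{HM}.

\begin{lemma}\label{lifting}
For every compact connected group $C$ there are compact connected Lie groups $L_i$, with universal coverings $\rho_i:\widetilde L_i\to L_i$, and continuous homomorphisms
\[
\prod_i\widetilde L_i\buildrel\eta\over\longrightarrow C\buildrel\pi\over\longrightarrow\prod_iL_i
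\]
such that $\pi$ is surjective, $\ker\pi$ is totally disconnected, and $\pi\circ\eta=\prod_i\rho_i$.
\end{lemma}

\begin{proof}
Take $A$, $S_j$ and $\theta$ from Fact \ref{structure}. The projection $\Delta$ of $\ker\theta$ to $A$ is profinite, and $\ker\theta\subseteq\Delta\times\prod_jZ(S_j)$.

The dual group $X$ of $A$ is torsion-free. Choose a maximal independent set $\{x_i:i\in I\}$ in the annihilator $\Delta^\perp\subseteq X$. Since $X/\Delta^\perp$ is torsion, so is $X/\langle x_i:i\in I\rangle$. By duality, $\psi=(x_i)_{i\in I}:A\to\T^I$ is surjective, and its kernel $N$ is a profinite group containing $\Delta$.

Every $x\in X$ is a unique finite linear combination $\sum_iq_ix_i$ with rational coefficients. For $v\in\R^I$, define $\varepsilon(v)\in A=\operatorname{Hom}(X,\T)$ by
\[
\varepsilon(v)(x)=\sum_iq_iv_i+\Z.
\]
Each of these sums involves finitely many coordinates of $v$. Hence $\varepsilon:\R^I\to A$ is a continuous homomorphism, and $\psi\circ\varepsilon$ is the natural map $\R^I\to\T^I$.

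Together with the quotient maps, $\psi$ defines a surjection
\[
A\times\prod_jS_j\longrightarrow\T^I\times\prod_jS_j/Z(S_j).
\]
Its kernel $N\times\prod_jZ(S_j)$ is profinite and contains $\ker\theta$. So it factors as $\pi\circ\theta$, where $\ker\pi$ is profinite. Take $\eta=\theta\circ(\varepsilon\times\mathrm{id})$, and let the groups $L_i$ be the circles and the groups $S_j/Z(S_j)$.
\end{proof}

\begin{lemma}\label{groups}
Every compact group belongs to $\mathcal P$.
\end{lemma}

\begin{proof}
By Lemma \ref{components}, it is enough to consider a compact connected group $C$. Apply Lemma \ref{lifting}, and identify $C/\ker\pi$ with $\prod_iL_i$. By Fact \ref{cell}, each $\rho_i$ has a section $s_i$ over a dense set $B_i\subseteq L_i$ homeomorphic to a Euclidean space. The set $B=\prod_iB_i$ is dense in $\prod_iL_i$, and $\eta\circ\prod_is_i$ is a section of $\pi$ over $B$.

By Lemma \ref{trivialize}, $C$ has a dense subspace homeomorphic to $B\times\ker\pi$. The first factor is a power of $\R$. The second is homeomorphic to a product of finite spaces by Lemma \ref{components}.
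\end{proof}

Lemma \ref{groups} is all that Question \ref{Q:compact} requires. For coset spaces we need one more observation.

\begin{lemma}\label{subdirect}
Let $K=A\times\prod_{k\in I}T_k$, where $A$ is a compact abelian group and each $T_k$ is a simple compact connected Lie group. If a closed subgroup $H$ of $K$ projects onto every $T_k$, then $K/H$ is homeomorphic to a compact group.
\end{lemma}

\begin{proof}
The group $Q_k=T_k/Z(T_k)$ has no non-trivial proper closed normal subgroups. For $R\subseteq I$, let $\pi_R:K\to\prod_{k\in R}Q_k$ be the natural map. By compactness, $\pi_R$ is surjective on $H$ if and only if $\pi_F$ is surjective on $H$ for every finite $F\subseteq R$. So we can choose a maximal $R$ with this property. Put $N=\ker\pi_R$. Then $NH=K$, and so $K/H$ is homeomorphic to $N/(N\cap H)$.

Let $k\notin R$. Since $N\cap H$ is normal in $H$, its image in $Q_k$ is a closed normal subgroup. This image is not $Q_k$, for otherwise $\pi_{R\cup\{k\}}$ would be surjective on $H$. Hence it is trivial. The image is also trivial for $k\in R$. Thus $N\cap H$ is central in $K$, and $N/(N\cap H)$ is a group.
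\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:product}]
Let $H$ be a closed subgroup of a compact group $K$. By Lemma \ref{components}, we may assume that $K$ is connected. Replacing $H$ by its preimage under the map of Fact \ref{structure}, we may assume that $K=A\times\prod_jS_j$.

Let $H_j$ be the projection of $H$ to $S_j$, and put $M=A\times\prod_jH_j$. Then $H\subseteq M$ and $K/M=\prod_jS_j/H_j$. Apply Fact \ref{cell} to each bundle $S_j\to S_j/H_j$. The product of the resulting sections is a section of $K\to K/M$ over a dense subset homeomorphic to a power of $\R$. By Lemma \ref{trivialize}, it suffices to show that $M/H\in\mathcal P$. By Lemma \ref{components}, it suffices to show that $c(M)/H'\in\mathcal P$, where $H'=c(M)\cap H$.

We have $c(M)=A\times\prod_jc(H_j)$. The group $H'$ contains $c(H)$, so it projects onto every $c(H_j)$. For each $j$ there is a continuous surjective homomorphism $\theta_j:E_j\to c(H_j)$, where $E_j$ is the product of a torus and finitely many simple compact connected Lie groups. Let $H''$ be the preimage of $H'$ in $K''=A\times\prod_jE_j$. Since $H''$ contains every $\ker\theta_j$, it projects onto every $E_j$. By Lemma \ref{subdirect}, $K''/H''$ is homeomorphic to a compact group, so it lies in $\mathcal P$ by Lemma \ref{groups}. Finally, $K''/H''$ is homeomorphic to $c(M)/H'$.
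\end{proof}

\section{Proofs of Theorems \ref{thm:nilpotent} and \ref{thm:abelian}}\label{proof:subgroups}

The first proof uses a generalized Heisenberg group. Such groups were introduced by Megrelishvili \cite{Me} and supply the nilpotent examples of \cite{DS}. We carry out step (II) in its center. Commutators provide the matrices of finite rank, which play the role of the direct sum. A finite kernel provides the identity matrix, which plays the role of the vector of full support.

\begin{proof}[\bf Proof of Theorem \ref{thm:nilpotent}]
Let $\F$ be the field with $p$ elements. For $a,b\in\F^\kappa$, let $a\otimes b\in\F^{\kappa\times\kappa}$ be the matrix with entries $a_ib_j$. Give
\[
L=\F^\kappa\times\F^\kappa\times\F^{\kappa\times\kappa}
\]
the product topology and the multiplication
\[
(a,b,m)(a',b',m')=(a+a',\,b+b',\,m+m'+a\otimes b').
\]
Then $L$ is a pro-$p$ group. We identify $W=\F^{\kappa\times\kappa}$ with the central subgroup of all triples $(0,0,m)$. Commutators are given by
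\begin{equation}\label{commutator}
[(a,b,m),(a',b',m')]=a\otimes b'-a'\otimes b\in W.
\end{equation}
In particular, every matrix with a single non-zero entry is a commutator.

Let $e\in W$ be the identity matrix, and let $q:L\to K=L/\langle e\rangle$ be the quotient map. The group $K$ has weight $\kappa$, since $w(L)=\kappa$ and $K$ maps onto $\F^\kappa$. By \eqref{commutator}, it is nilpotent of class 2.

Let $D$ be a dense subgroup of $K$, and suppose that $\tau=t(D)$ satisfies $2^\tau<\kappa$. The subgroup $H=q^{-1}(D)$ is dense in $L$, because $q$ is open. Let $H'\subseteq W$ be its algebraic commutator subgroup. The closure of $H'$ contains all commutators of $L$. It therefore contains all matrices with finitely many non-zero entries, so it equals $W$. Consequently, $e$ lies in the closure of
\[
A=\{m\in H':m_{00}=1\}.
\]

It follows that $1=q(e)$ lies in the closure of $q(A)\subseteq D$. Choose $C\subseteq A$ with $|C|\le\tau$ and $1\in\overline{q(C)}$. As $L$ is compact, $\overline{q(C)}=q(\overline C)$, so $\overline C$ meets $\langle e\rangle$. Every $m\in\overline C$ has $m_{00}=1$, and $e$ is the only such element of $\langle e\rangle$. Hence $e\in\overline C$.

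By \eqref{commutator}, each $m\in C$ is a finite sum of matrices $a\otimes b$. Fix one such expression for each $m\in C$, and let $B$ be the set of all vectors $b$ that occur. Then $|\F^B|\le2^\tau<\kappa$. So there are distinct $j,k<\kappa$ such that $b_j=b_k$ for all $b\in B$. Thus $m_{jj}=m_{jk}$ for every $m\in C$, and hence for every $m\in\overline C$. This fails for $m=e$, a contradiction.
\end{proof}

In the second proof, we take limits of characters along a branch of a tree. This adapts the classical use of complete ultrafilters to produce sequentially continuous homomorphisms; compare \cite{Va}.

For an abelian group $X$, define $p^\beta X$ by $p^0X=X$ and $p^{\beta+1}X=p(p^\beta X)$, with intersections at limit ordinals. For every infinite cardinal $\kappa$ there is an abelian $p$-group $X$ of size $\kappa$ such that
\begin{equation}\label{prufer}
p^\kappa X\ne0\quad\mbox{and}\quad p^{\kappa+1}X=0,
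\end{equation}
namely the generalized Pr\"ufer group of length $\kappa+1$ \cite[\S81]{Fu}.

\begin{proof}[\bf Proof of Theorem \ref{thm:abelian}]
Let $X$ be as in \eqref{prufer}, and let $K=\operatorname{Hom}(X,\T)$ be its compact dual. This is a pro-$p$ group of weight $\kappa$. Suppose that $D$ is a dense subgroup of $K$ with $t(D)<\kappa$. Passing to a smaller dense subgroup, we may assume that $|D|\le\kappa$. Below, ``eventually'' means ``for all sufficiently large $\alpha<\kappa$''.

Fix a non-zero $x\in p^\kappa X$. For each $\alpha<\kappa$, choose $z_\alpha\in p^\alpha X$ with $pz_\alpha=x$. Starting from $z=(z_\alpha)$ and closing off in $\omega$ steps, we obtain a family $\mathcal F\subseteq X^\kappa$ of size at most $\kappa$ that contains $z$ and has the following property.
\begin{itemize}
\item[(a)] If $u\in\mathcal F$, $\beta<\kappa$, and eventually $u_\alpha\in p^{\beta+1}X$, then there is $v\in\mathcal F$ such that eventually $v_\alpha\in p^\beta X$ and $pv_\alpha=u_\alpha$.
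\end{itemize}

List $\mathcal F\times D$ as $\{(u^\xi,d^\xi):\xi<\kappa\}$. Consider the tree of all functions $s:\gamma\to\T$, with $\gamma<\kappa$, for which the set
\[
\{\alpha<\kappa:d^\xi(u^\xi_\alpha)=s(\xi)\mbox{ for all }\xi<\gamma\}
\]
is unbounded in $\kappa$. As $\kappa$ is inaccessible, $|\T^\gamma|<\kappa$, so every level is non-empty and has size less than $\kappa$. A cofinal branch assigns a value $\varphi_u(d)\in\T$ to each pair $(u,d)\in\mathcal F\times D$. Since $\kappa$ is regular, these values satisfy the following.
\begin{itemize}
\item[(b)] Given fewer than $\kappa$ pairs $(u,d)$, there are arbitrarily large $\alpha<\kappa$ such that $\varphi_u(d)=d(u_\alpha)$ for all of them.
\end{itemize}

By (b), each $\varphi_u:D\to\T$ agrees with a continuous character on any given set of size less than $\kappa$. Thus $\varphi_u$ is a homomorphism, and it is continuous by Lemma \ref{continuity}. It extends to a continuous character of $K$, so there is $\ell(u)\in X$ with $\varphi_u(d)=d(\ell(u))$ for all $d\in D$. The dense subgroup $D$ separates the points of $X$. Hence (b) gives $p\ell(z)=x$. It also gives $p\ell(v)=\ell(u)$ whenever $u,v\in\mathcal F$ and eventually $pv_\alpha=u_\alpha$.

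We claim that, for $\beta<\kappa$ and $u\in\mathcal F$, if eventually $u_\alpha\in p^\beta X$, then $\ell(u)\in p^\beta X$. This follows by induction on $\beta$. The zero and limit cases are immediate. The successor case follows from (a) and the equality $p\ell(v)=\ell(u)$.

The claim applies to $z$ for every $\beta<\kappa$. Therefore $\ell(z)\in p^\kappa X$, and $x=p\ell(z)\in p^{\kappa+1}X=0$. This contradicts the choice of $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:kappa}}\label{proof:kappa}

\begin{lemma}\label{colouring}
There is a symmetric function $f:\cont\times\cont\to\omega$ such that:
\begin{itemize}
\item[(i)] for every countable $J\subseteq\cont$ and every $h:J\to\omega$, there is $\alpha<\cont$ with $f(\alpha,\beta)=h(\beta)$ for all $\beta\in J$;
\item[(ii)] for every $J\subseteq\cont$ with $|J|<\cont$, there is $\alpha<\cont$ with $f(\alpha,\beta)=0$ for all $\beta\in J$.
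\end{itemize}
\end{lemma}

\begin{proof}
There are $\cont$ functions $s:\cont\to\omega$ with countable support. Each such support is bounded in $\cont$, since $\operatorname{cf}(\cont)>\omega$. We can therefore list these functions as $s_\alpha$ $(\alpha<\cont)$ so that each occurs $\cont$ times and $\supp s_\alpha\subseteq\alpha$. Put $f(\alpha,\beta)=f(\beta,\alpha)=s_\alpha(\beta)$ for $\beta\le\alpha$.

For (i), choose $\alpha>\sup J$ such that $s_\alpha$ extends $h$. For (ii), choose $\alpha$ with $s_\alpha=0$ outside $\bigcup_{\beta\in J}\supp s_\beta$, which has size less than $\cont$.
\end{proof}

For $\xi<\cont$ and $n\ge1$, let $g_{\xi,n}\in\Z(2)^\cont$ be the characteristic function of $\{\alpha<\cont:f(\xi,\alpha)=n\}$. Let $G$ be the subgroup generated by all $g_{\xi,n}$. For $J\subseteq\cont$, let $G_J$ be the subgroup generated by those with $\xi\in J$.

By Lemma \ref{colouring}(i), the elements $g_{\xi,1}$ already form a dense subset of $\Z(2)^\cont$. Moreover, the $g_{\xi,n}$ are linearly independent over $\Z(2)$. Indeed, take a finite sum of distinct generators that includes $g_{\xi,n}$. Choose $\alpha$ with $f(\xi,\alpha)=n$ and with $f(\zeta,\alpha)=0$ for all other indices $\zeta$ in the sum. The sum then has value $1$ at $\alpha$. In particular, $|G|=\cont$.

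The idea of the next lemma comes from Sakai's characterization of the $\varkappa$-\FU\ spaces $C_p(X)$ by means of sequences of disjoint finite sets \cite{Sa}.

\begin{lemma}\label{is:kappa}
The group $G$ is $\varkappa$-\FU.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to take an open set $U\subseteq\Z(2)^\cont$ with $0\in\overline U$ and find a sequence in $U\cap G$ converging to $0$. Choose a maximal disjoint family $\mathcal V$ of basic open subsets of $U$. It is countable, because $\Z(2)^\cont$ is ccc. Its union $V$ is dense in $U$, so $0\in\overline V$. Let $J$ be the countable set of coordinates restricted by members of $\mathcal V$. Membership in $V$ depends only on the coordinates in $J$.

We choose pairwise disjoint finite sets $E_n\subseteq J$ $(n\ge1)$ whose characteristic functions lie in $V$. At step $n$, some member of $\mathcal V$ contains a point that vanishes on $\bigcup_{k<n}E_k$. Change this point to $0$ at all coordinates not restricted by that member, and let $E_n$ be the support of the result.

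Define $h:J\to\omega$ to be $n$ on $E_n$ and $0$ elsewhere. Lemma \ref{colouring}(i) gives $\xi$ with $f(\xi,\alpha)=h(\alpha)$ for all $\alpha\in J$. On $J$, the function $g_{\xi,n}$ agrees with the characteristic function of $E_n$. So $g_{\xi,n}\in V\cap G\subseteq U\cap G$. The functions $g_{\xi,n}$ $(n\ge1)$ have pairwise disjoint supports, and hence converge to $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:kappa}]
In view of Lemma \ref{is:kappa}, it remains to rule out a dense subspace $Y$ of $G$ with $t(Y)=\omega$. As in Jones's lemma, we count continuous functions in two ways.

Being dense in $\Z(2)^\cont$, the space $Y$ is ccc and has a base of size at most $\cont$. So every clopen subset of $Y$ is the closure of a countable union of basic sets. Hence there are at most $\cont^\omega=\cont$ continuous maps $Y\to\Z(2)$.

For $r:\cont\to\omega$, linear independence lets us define a homomorphism $\chi_r:G\to\Z(2)$ by
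\[
\chi_r(g_{\xi,n})=1\iff r(\xi)=n.
\]
If $J$ is countable, Lemma \ref{colouring}(i) gives $\alpha$ with $f(\xi,\alpha)=r(\xi)$ for all $\xi\in J$. On $G_J$, the map $\chi_r$ is then evaluation at $\alpha$. Every countable subset of $G$ lies in such a $G_J$. By Lemma \ref{continuity}, $\chi_r$ is continuous on $Y$. We finish by showing that these maps have $2^\cont$ distinct restrictions to $Y$.

For $y\in G$, let $S(y)$ be the finite set of all $\xi$ such that some $g_{\xi,n}$ occurs in the expansion of $y$. If $|J|<\cont$, then by Lemma \ref{colouring}(ii) all elements of $G_J$ vanish at a common coordinate. As $Y$ is dense, $Y\not\subseteq G_J$. We can therefore choose recursively, for $i<\cont$,
\[
y_i\in Y\quad\mbox{and}\quad\xi_i\in S(y_i)\setminus\bigcup_{k<i}S(y_k).
\]

Let $\delta:\cont\to\Z(2)$ be arbitrary. Put $r(\xi)=0$ for $\xi\notin\{\xi_i:i<\cont\}$, and define $r(\xi_i)$ by recursion on $i$. The set $S(y_i)$ contains no $\xi_k$ with $k>i$. So at step $i$, the function $r$ is already defined on $S(y_i)\setminus\{\xi_i\}$. Pick $n$ such that $g_{\xi_i,n}$ occurs in $y_i$. The choices $r(\xi_i)=0$ and $r(\xi_i)=n$ give different values of $\chi_r(y_i)$, and we take the one that gives $\delta(i)$.

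Thus every function $\{y_i:i<\cont\}\to\Z(2)$ extends to a continuous function on $Y$. This yields $2^\cont\le\cont$, a contradiction.
\end{proof}

\section{Open problems}

Theorem \ref{thm:abelian} shows that commutativity does not guarantee a dense subgroup of countable tightness, provided that a weakly compact cardinal exists.

\begin{question}\label{Q:abelian}
Is there, in ZFC, a compact abelian group with no dense subgroup of countable tightness? Is there a compact connected one?
\end{question}

The bound $\cont^+$ is optimal for countable tightness, but it may not be optimal for stronger convergence properties.

\begin{question}
What is the least weight of a compact group with no dense \FU\ subgroup?
\end{question}

For a compact group that is not totally disconnected, the $\Sigma$-product used in Corollary \ref{cor:FU} has a factor $\R$, so it is not pseudocompact.

\begin{question}
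Does every compact group have a dense pseudocompact subspace of countable tightness?
\end{question}

\end{document}
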